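\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\half}{\tfrac12}
\newcommand{\ihalf}{\tfrac i2}
\newcommand{\zb}{{\bar z}}
\begin{document}

\title{On Poisson Structure and Exact Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noncommutative differential calculus with a central frame leaves both a
metric and a Poisson structure on its commutative limit. Assuming the latter
to be non-degenerate, we find all such pairs in which the metric is Einstein
and of Petrov type N or III. They form five explicit families. In type N the
cosmological constant vanishes and the field is a plane wave or a logarithmic
pp-wave. In type III the metric is unique up to scale and the cosmological
constant is negative.
\end{abstract}

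\section{Motivation and notation}

The metric of a space-time which is the limit of a noncommutative geometry
has to be compatible with the Poisson structure left by the commutator.
Madore (1997) examined this condition for calculi with a frame which commutes
with the algebra. He showed that far from a radiating source, where the
Riemann tensor is of null type to leading order, the curvature and the
Poisson tensor restrict each other. His relation came from a particular
solution of the linearized consistency equations, and he left open which
gravitational fields actually occur.

The linearized problem was developed by Buri\'c {\it et al.} (2006) and by
Buri\'c, Madore \& Zoupanos (2007), who found that high-frequency waves are
polarized by the Poisson structure. An algebra for one particular wave was
proposed by Madore, Maceda \& Robinson (2002). Other examples of pp-waves, in
related settings, are given by Borowiec {\it et al.} (2016) and Fritz \&
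Majid (2016). The general compatibility conditions are due to Chu \& Ho
(1997) and Hawkins (2004, 2007); see also Boucetta \& Saassai (2014). Hawkins
solved them, together with a condition on the volume, on compact Riemannian
manifolds. His method relies on compactness and a definite metric, and we
know of no classification for gravitational waves.

We solve here the exact form of Madore's problem: we determine all the
solutions whose Weyl tensor is of null type. The same argument covers
type III, and so every non-zero Weyl tensor whose invariants vanish. No
symmetry, weak-field expansion or boundary condition is assumed. The term
`central frame' is defined in Section~2 and includes the non-degeneracy of
the Poisson structure.

\medskip\noindent
{\bf Theorem.} {\it Let $g$ be a four-dimensional Lorentzian Einstein metric,
with cosmological constant $\Lambda$, of Petrov type N or III. If $g$ has a
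central frame then locally, up to a constant Lorentz transformation and a
translation of the momenta, the Poisson structure belongs to one of the
families {\rm (F1)--(F5)} of Sections~4 and~5. Conversely every non-degenerate
member of these families defines an Einstein metric with a central frame.

In type N one has $\Lambda=0$ and
\begin{equation}\label{pp}
\begin{gathered}
ds^2=2\,dU\,dW+2\Re H\,dU^2-2\,d\zeta\,d\bar\zeta,\\
H=h(U)\,\zeta^2\quad\mbox{or}\quad H=h(U)\log\big(\zeta-\zeta_0(U)\big).
\end{gathered}
\end{equation}
In type III one has $\Lambda<0$ and
\begin{equation}\label{three}
ds^2=\frac{3}{\Lambda x^2}\Big[dx^2+e^{2t}dy^2+2\,dt\,dW
+2x^3e^t\,dy\,dt+\big(x^2+\half x^6\big)dt^2\Big].
\end{equation}}

In Section~2 we recall why the Poisson tensor is quadratic in suitable
coordinates. In Section~3 we show that the rays neither expand nor twist. The
remaining equations are solved in Sections~4 and~5 and the metrics are
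identified in Section~6.

The signature is $(+,-,-,-)$. We use the spin coefficients of Newman \&
Penrose (1962), refer to their Ricci identities (4.2a)--(4.2r) as
NP(a)--NP(r), and set $L=\Lambda/6$. A coordinate used as a subscript denotes
a partial derivative, with $\bar C_z=\partial_z\bar C$, and a prime denotes
$d/du$. `Affine' means polynomial of degree at most one. For a polynomial
$X$, the statement $X\neq0$ means that it does not vanish identically.

\section{The general formalism}

Consider a differential calculus which is a deformation, with parameter
$\hbar$, of the de~Rham forms on a space-time. The graded commutator divided
by $i\hbar$ leaves a bracket on the forms in the limit. This bracket obeys the
graded Jacobi identity and the Leibniz rule, and $d$ is a derivation of it
(Hawkins 2007). We say that $g$ has a {\it central frame} if there are such a
bracket, real and non-degenerate on the functions, and an orthonormal moving
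frame $\theta^a$ with
\begin{equation}\label{central}
\{f,\theta^a\}=0
\end{equation}
for all functions $f$. This is the limit of Equation (2.7) of Madore (1997)
when there are no extra dimensions. Non-degeneracy is the usual classical
counterpart of his assumption of a trivial center.

The following reduction is known (Chu \& Ho 1997, Madore \& Mourad 1998,
Hawkins 2007). Let $e_a$ be dual to $\theta^a$. By \eqref{central} the
identity $d\{f,h\}=\{df,h\}+\{f,dh\}$ says that each $e_a$ preserves the
bracket. Locally therefore $e_a=\{p_a,\cdot\}$, and the momenta $p_a$ are
coordinates. With $\partial^a=\partial/\partial p_a$ we have
\begin{equation}
J_{ab}=\{p_a,p_b\},\qquad e_a=J_{ab}\partial^b,\qquad
[e_a,e_b]=(\partial^cJ_{ab})\,e_c .
\end{equation}
The Jacobi identity shows that
$\{\theta^c,\theta^d\}=\half Q^{cd}{}_{ab}\theta^a\theta^b$ has zero bracket
with every function, so $Q$ is constant. The differential of \eqref{central}
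then gives $\partial^c\partial^dJ_{ab}=-Q^{cd}{}_{ab}$. Hence {\it the
$J_{ab}$ are polynomials of degree at most two in the momenta}.

Conversely, any non-degenerate Poisson tensor of this form gives a central
frame. Indeed the contravariant connection which makes the $\theta^a$ parallel
is flat and torsion-free, with the $p_a$ as affine coordinates. On a
symplectic manifold such a connection extends to a bracket on the forms if and
only if the Poisson tensor is quadratic in its affine coordinates (Hawkins
2007, Theorems 2.3 and 2.4).

We pass to a null tetrad by a constant linear transformation. Let $u$, $v$,
$z=\xi+i\eta$ and $\zb$ be the momenta of $D$, $\Delta$, $\delta$ and
$\bar\delta$, and set
\begin{equation}
\{v,u\}=A,\qquad \{z,u\}=B,\qquad \{z,v\}=C,\qquad \{\zb,z\}=iP .
\end{equation}
The polynomials $A$ and $P$ are real, and
\begin{equation}
\begin{gathered}
D=-A\partial_v-B\partial_z-\bar B\partial_\zb,\qquad
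\Delta=A\partial_u-C\partial_z-\bar C\partial_\zb,\\
\delta=B\partial_u+C\partial_v-iP\partial_\zb .
\end{gathered}
\end{equation}
Non-degeneracy is the non-vanishing of the Pfaffian
\begin{equation}
\Pi=AP+2\Im(\bar BC).
\end{equation}
The commutators of the tetrad give the spin coefficients. With
$q=iP_\zb$ and $\chi=\tau-C_v$ they are
\begin{equation}\label{spin}
\begin{aligned}
\kappa&=B_v, & \sigma&=-B_\zb,\\
\rho&=-\Re B_z-\ihalf P_v, & \epsilon&=\half\big(A_v-i\Im B_z-\ihalf P_v\big),\\
\tau&=\half(B_u+C_v-A_\zb), & \pi&=-\bar\tau-A_z,\\
\beta&=\half(\chi+q), & \bar\alpha&=\half(\chi-q),\\
\mu&=\Re C_z-\ihalf P_u, & \gamma&=\half(A_u+\mu-C_z),\\
\lambda&=\bar C_z, & \nu&=-\bar C_u .
\end{aligned}
\end{equation}
They are affine. {\it The tetrad components of the curvature are therefore
polynomials of degree at most two}, and the field equations are polynomial
identities.

We shall use translations of the momenta, boosts $(u,v)\to(ku,v/k)$ with $k$
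real, rotations of $z$, and null rotations $z\to z+ku$,
$v\to v+\bar kz+k\zb+|k|^2u$ with $k$ complex. A null rotation leaves $B$
unchanged and gives
\begin{equation}\label{null}
A\to A+2\Re(\bar kB),\quad P\to P+2\Im(k\bar B),\quad
C\to C-k(A+iP)-k^2\bar B .
\end{equation}

\section{The radiative case}

Suppose now that $g$ is Einstein and of type N or III. The Weyl spinor is a
binary quartic whose two invariants vanish. Over the field of rational
functions of the momenta it has therefore a root of multiplicity at least
three, which is unique and hence rational. By Gauss's lemma the quartic is a
product $l_1^3l_2$ of linear forms with polynomial coefficients. Its degree in
the momenta is at most two, so $l_1$ is constant. Thus {\it the repeated
principal null direction has constant components in the frame}, and we can
take it to be that of $D$.

We have then $\Psi_0=\Psi_1=\Psi_2=0$ and, by the Goldberg--Sachs theorem,
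$\kappa=\sigma=0$. So $B=B(u,z)$. Set $w=1$, $\Psi=\Psi_3$ if $\Psi_3\neq0$
and $w=2$, $\Psi=\Psi_4$ otherwise. In both cases $\Psi\neq0$ and the Bianchi
identities give
\begin{equation}\label{bianchi}
D\Psi=\big((3-w)\rho-2w\epsilon\big)\Psi,\qquad
\delta\Psi=\big((3-w)\tau-2w\beta\big)\Psi .
\end{equation}

We show next that $\rho=0$. Write $\rho=-(x+iy)$ with $x=\Re B_z$. Equation
NP(a) is
\begin{equation}\label{sachs}
Dx=y^2-x^2+A_vx,\qquad Dy=(A_v-2x)y .
\end{equation}
If $B_{zz}\neq0$ we can arrange that $B=z^2-B_0(u)$. The first equation then
reads $y^2=2\xi^2+2\eta^2+2\Re B_0-2\xi A_v$. Its restriction to $\xi=0$ shows
that $\Re B_0=0$ and $y=k_1\xi+k_2\eta$ with $k_2^2=2$, whence
$A_v=(1-\half k_1^2)\xi-k_1k_2\eta$. In the second equation the coefficient of
$\eta^2$ gives $k_1=0$, and that of $\xi\eta$ then gives $k_2=0$. This is a
contradiction.

So $x=x(u)$ and $y^2=x(x-A_v)$. If $x=0$ then $\rho=0$. Suppose that
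$x\neq0$. Since $x$ and $y$ are affine, $y$ is a constant multiple of $x$ and
$Dy=0$. If $y\neq0$ then $A_v=2x$ and $y^2=-x^2$, which is impossible. Hence
$y=0$ and $A_v=x$.

Fix a generic value of $u$. The field $D$ is tangent to the corresponding
hyperplane and has a zero in it, at which the eigenvalues $-B_z$,
$-\bar B_\zb$, $-x$ of its linear part all have real part $-x$. Let $j\leq2$
be the degree of the lowest term in the Taylor expansion of $\Psi$ about this
zero. By \eqref{bianchi} this term is an eigenvector of the linear part of
$D$, with an eigenvalue of real part $-(3-w)x-wx=-3x$. But that real part must
be $-jx$. This contradiction proves that $\rho=0$:
\begin{equation}
B=b(u)+is(u)z,\qquad s\ \mbox{real},\qquad P_v=0 .
\end{equation}

The Jacobi identities of the momenta are now
\begin{gather}
BP_z+\bar BP_\zb=2\Im(\bar BB_u),\label{J1}\\
(A_v+is)C-BC_z-\bar BC_\zb=2\tau A+(A+iP)A_\zb-BA_u,\label{J2}\\
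AP_u-2\Re(CP_z)+2P\Re C_z=2\Im(B\bar C_u+C\bar C_v).\label{J3}
\end{gather}
Equations NP(c), NP(p), NP(q) and the real part of NP(l) become
\begin{gather}
D\tau=-is\tau,\qquad \delta\tau=\tau(\tau+q),\qquad
\bar\delta\tau=\tau(\bar\tau-\bar q)+2L,\label{tau}\\
PP_{z\zb}-|P_z|^2+\Re(iBP_{uz})+\half sP_u=L .\label{gauss}
\end{gather}
The real part of NP(f) will be needed only when $A_v=0$. It is then
\begin{equation}\label{Aeq}
|A_z|^2-\Re(A_zB_u)+\Re(BA_{uz})=|\tau|^2+L .
\end{equation}
Finally NP(m), NP(i), NP(n) and NP(j) give
\begin{gather}
\Psi_3=\bar\delta\mu-\delta\lambda+(\mu-\bar\mu)\pi+\bar\chi\mu
-(\chi+2q)\lambda,\label{m}\\
\Psi_3=D\nu-\Delta\pi+A_z\mu+A_\zb\lambda-(\gamma-\bar\gamma)\pi
+(2A_v-is)\nu,\label{i}\\
\Re(\delta\nu-\Delta\mu)=\Re\big(\mu^2+|\lambda|^2+A_u\mu-\bar\nu\pi
+(\tau-2\chi-q)\nu\big),\label{n}\\
\Psi_4=\bar\delta\nu-\Delta\lambda-(\mu+\bar\mu+3\gamma-\bar\gamma)\lambda
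+(2\bar\chi-\bar q+\pi-\bar\tau)\nu .\label{j}
\end{gather}

When $A_v=0$ these equations are also sufficient. The components $\Phi_{00}$
and $\Psi_0$ vanish identically. The first two of \eqref{tau}, with NP(k), give
$\Phi_{01}=\Psi_1=\Phi_{02}=0$. The third, with \eqref{gauss} and \eqref{Aeq},
gives $\Phi_{11}=\Psi_2=0$ and fixes the scalar curvature. The equality of
\eqref{m} and \eqref{i} is $\Phi_{21}=0$, and \eqref{n} is $\Phi_{22}=0$.

The Bianchi identities \eqref{bianchi} take the form
\begin{gather}
A\Psi_v+B\Psi_z+\bar B\Psi_\zb=w(A_v-is)\Psi,\label{B1}\\
\delta\Psi=\big((3-2w)\tau+w(C_v-q)\big)\Psi .\label{B2}
\end{gather}
Let $d\leq2$ be the degree of $\Psi$ in $v$ and $\psi$ the coefficient of
$v^d$. We use these identities to remove most of the dependence on $v$ and
$z$.

The coefficient of $|z|^2$ in \eqref{gauss} is $-|P_{zz}|^2$. Therefore
\begin{equation}
P=P_0(u)+P_1(u)z+\bar P_1(u)\zb+P_2|z|^2 .
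\end{equation}
If $\tau_v\neq0$, the $v$-derivative of the first equation of \eqref{tau} gives
$A_v=is$, so $A_v=0$ and $C_{vv}=2\tau_v$. The coefficient of $v^{d+1}$ in
\eqref{B2} then gives $d=3$, which is impossible. So $\tau_v=0$. The
coefficient of $\zb^2$ in the second equation of \eqref{tau} now gives
$\tau_\zb=0$, and that of $|z|^2$ in the third gives $\tau_z=0$. Hence
\begin{equation}
\tau=\tau(u),\qquad s\tau=0,\qquad C_{vv}=A_{v\zb}.
\end{equation}

We claim that $A_v=0$. If $A_{vv}\neq0$ then \eqref{B1} gives $d=2w$, so that
$w=1$ and $d=2$. A null rotation makes $A_{v\zb}=0$. But then $C$ has degree at
most one in $v$ and $\pi$, $\chi$ do not depend on $v$, so \eqref{m} gives
$d\leq1$. Thus $A_{vv}=0$.

If $A_v\neq0$, the coefficient of $v^d$ in \eqref{B1} is
$$
(B\partial_z+\bar B\partial_\zb)\psi=\big((w-d)A_v-iws\big)\psi .
$$
The operator on the left does not raise the degree in $z,\zb$ and has
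imaginary eigenvalues, so $d=w$. The coefficient of $v^{d+1}$ in \eqref{B2}
then gives $C_{vv}=0$.

Whether or not $A_v$ vanishes, we have therefore $C_{vv}=A_{v\zb}=0$. Let
$A^{(2)}$ and $P^{(2)}$ be the parts of $A$ and $P$ quadratic in $z,\zb$. The
cubic part of \eqref{J2} is $(A^{(2)}+iP^{(2)})A^{(2)}_\zb=0$, so $A^{(2)}=0$.
It follows that $\lambda$, $\mu$, $\pi$, $\chi$ are independent of $v$. By
\eqref{m} so is $\Psi_3$, and by \eqref{j} the degree of $\Psi_4$ in $v$ is at
most one. Thus $d\leq w-1$, which excludes $A_v\neq0$. We have shown that
\begin{equation}\label{form}
\begin{gathered}
A=A_0(u)+\bar a(u)z+a(u)\zb,\qquad C_v=c-is'z,\\
c=2\tau+a-b',\qquad d\leq w-1 .
\end{gathered}
\end{equation}
There remain three cases, according as $D$ fixes the $z$-plane, rotates it or
translates it.

\section{The fixed and the rotating case}

We begin with a remark which will be used twice. Suppose that $s=0$ and
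$q=-\tau$. At a real zero of $b$, Equation \eqref{J2} reads
$(2\tau+a)A+iaP=0$. Its derivatives in $\zb$ and $z$ are $a(a+\tau)=0$ and
$(2\tau+a)\bar a+a\bar\tau=0$. Hence
\begin{equation}\label{zero}
a=0,\qquad \tau A=0\qquad\mbox{where } b=0 .
\end{equation}

{\it Suppose that $B=0$.} Then $\Pi=AP\neq0$. If $\tau\neq0$ then \eqref{tau}
gives $q=-\tau$, and \eqref{zero} gives $A=0$. So $\tau=L=0$. Equation
\eqref{J2} now gives $a=0$, so that $A=A(u)$ and $C_v=0$, and \eqref{i} gives
$\Psi_3=0$. Equation \eqref{gauss} is $P_0P_2=|P_1|^2$. Therefore either
$P=P(u)$ or, after a null rotation and a translation, $P=p|z|^2$ with $p$
constant.

If $P=P(u)$, Equation \eqref{J3} says that $m=\Re C_z$ is equal to $-AP'/2P$.
Equation \eqref{m} gives $C_{z\zb}=0$, so $C_z=m+in$ depends only on $u$. By
\eqref{n} so does $\lambda$. We obtain the first family:
\begin{equation}\tag{F1}
\begin{gathered}
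A=A(u),\quad B=0,\quad P=P(u),\quad C=C_0(u)+(m+in)z+\bar\lambda\zb,\\
2Pm+AP'=0,\qquad |\lambda|^2=Pn'-(Am)'-m^2+\tfrac14P'^2,\\
\Psi_4=-(A+iP)\lambda'-(A'+2m-iP'-2in)\lambda .
\end{gathered}
\end{equation}
Here $m$, $n$ and $\lambda$ are affine functions of $u$, the first two real.

If $P=p|z|^2$, Equation \eqref{J3} is $\Re(\zb C-|z|^2C_z)=0$. Its solutions
are $C=(m+in)z+k|z|^2$ with $m$, $n$ as before and $k$ constant. Equation
\eqref{m} becomes $0=-\ihalf p\bar k|z|^2$, so $k=0$. We complete this solution
together with the next case.

{\it Suppose that $s\neq0$.} Then $\tau=L=0$. The coefficient of $z$ in
\eqref{Aeq} shows that $a/s$ is constant, and that of $v$ in \eqref{J2} gives
$(b/s)'=a/s$. A null rotation and a translation therefore make $b=a=0$.

Set $M=z\partial_z-\zb\partial_\zb$. Equation \eqref{J1} is $MP=0$, so
$P=P_0+p|z|^2$. Equation \eqref{J2} is $(M-1)C=A'z$, so $A'=0$ and
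$C=(m+in-is'v)z$. Equation \eqref{B1} gives $M\psi=-w\psi$. With the bounds on
the degrees this means that $\Psi=\phi(u)\zb^w$ for a non-zero polynomial
$\phi$. Equation \eqref{B2} then gives $P_0=0$ and $(s^w\phi)'=0$. Hence $s$ is
constant.

In both cases we now have $\mu=m$, $\lambda=\pi=\chi=0$ and
$\nu=-(m'-in')\zb$. Equation \eqref{n} reduces to $(Am)'+m^2=0$. For
$s\neq0$ this forces $m=0$, since $A$ is constant. Equation \eqref{J3} is then
satisfied and both expressions for $\Psi_3$ vanish. The second family is
\begin{equation}\tag{F2}
\begin{gathered}
A=A(u),\quad B=isz,\quad P=p|z|^2,\quad C=(m+in)z,\\
s'=sA'=0,\qquad (Am)'+m^2=0,\qquad \Psi_4=-p(n'+im')\,\zb^2 .
\end{gathered}
\end{equation}

\section{The translating case}

Suppose finally that $s=0$ and $b\neq0$. Equation \eqref{J1} gives $P_2=0$, so
$q=q(u)$. Equations \eqref{J1} and \eqref{tau}--\eqref{Aeq} become
\begin{gather}
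\Im\big(\bar b(b'-q)\big)=0,\qquad |q|^2+\Re(b\bar q')=-L,\label{t1}\\
b\tau'=\tau(\tau+q),\qquad \bar b\tau'=\tau(\bar\tau-\bar q)+2L,\label{t2}\\
|a|^2-\Re(\bar ab')+\Re(b\bar a')=|\tau|^2+L .\label{t3}
\end{gather}
By \eqref{B1}, $\psi$ is annihilated by $b\partial_z+\bar b\partial_\zb$. If $e$
is its degree in $z,\zb$, its highest part is a multiple of
$(\bar bz-b\zb)^e$. The coefficient $\phi(u)$ of $v^d\zb^e$ in $\Psi$ is
therefore a non-zero polynomial, of degree $j\leq2-d-e$. By \eqref{B2} it
satisfies
\begin{equation}\label{star}
b\phi'=\big((w-d)c+(3-2w)\tau+(e-w)q\big)\phi .
\end{equation}
Recall that $w-d\geq1$. This equation eliminates most of the possibilities.

If $\tau'\neq0$ we can normalize $\tau=u+i\tau_0$ with $\tau_0$ real. Equations
\eqref{t2} show that $q$ is constant and $b=u^2+\cdots$. The leading term of
\eqref{star} gives $j=(w-d)a'+3-2w$, so $a'$ is rational. The leading term of
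\eqref{t3} then gives $a'^2-a'=1$, which has no rational root. Hence $\tau$ is
constant, and we take $\tau\geq0$.

Suppose that $q$ is constant, as it must be if $\tau\neq0$. Then $q=-\tau$ and
$L=-\tau^2$ by \eqref{t1} and \eqref{t2}. If $b=b_2u^2+\cdots$ with $b_2\neq0$,
the leading terms of \eqref{t3} and \eqref{star} give $|a'|\leq|b_2|$ and
$jb_2=(w-d)(a'-2b_2)$, which are incompatible. So $b$ is affine. Then
\eqref{t3} gives $a'=0$ and $|a|\leq|b'|$, and \eqref{star} gives
\begin{equation}\label{count}
(j+w-d)b'-(w-d)a=(3+w-2d-e)\tau .
\end{equation}
If $\tau>0$ then $b'$ is real by \eqref{t1} and positive by \eqref{count}, and
\eqref{t1} then shows that $b$ is real. If $\tau=0$ then $b$ has constant phase
and can be made real. When $b'\neq0$ we translate so that $b=b'u$. Then $a=0$
by \eqref{zero}, and \eqref{count} with $j\leq2-d-e$ gives $b'>\tau>0$. When
$b'=0$ we have $a=\tau=0$.

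Suppose that $q'\neq0$, so that $\tau=L=0$. We normalize $q=-u-iq_0$ with $q_0$
real. Equations \eqref{t1} give $\Re b=u^2+q_0^2$ and
$(u^2+q_0^2)(\Im b'+q_0)=3u\Im b$. Comparing coefficients we find $q_0=0$ and
$b=u^2$. By \eqref{t3}, $a=a'u$ with $|a'|^2=\Re a'$. By \eqref{star},
\begin{equation}\label{count2}
j=(w-d)(a'-2)+w-e ,
\end{equation}
so $a'$ is real and equals $0$ or $1$. Three possibilities remain:
$$
\begin{array}{ll}
\mbox{(i)} & b\ \mbox{a real constant},\quad \tau=q=a=0;\\
\mbox{(ii)} & b=b'u,\quad b'>\tau=-q>0,\quad a=0,\quad A(0)=0;\\
\mbox{(iii)} & b=u^2,\quad \tau=0,\quad q=-u,\quad a=0\ \mbox{or}\ a=u .
\end{array}
$$

In all of them $b$, $\tau$, $q$, $a$, $c$ are real, $A=A_0+2a\xi$ and
$P=P_0-2q\eta$. Write
$$
C=R+iS,\qquad T=b\partial_u+\half P\partial_\eta,\qquad Z=R_\eta-S_\xi-P_u .
$$
Then $R_v=c$, $S_v=0$ and $\delta=T+C\partial_v-\ihalf P\partial_\xi$, and
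$$
\mu=\half(R_\xi+S_\eta-iP_u),\qquad
\lambda=\half(R_\xi-S_\eta)-\ihalf(R_\eta+S_\xi),\qquad
\gamma-\bar\gamma=\ihalf Z .
$$
The Jacobi identities \eqref{J2} and \eqref{J3} are
\begin{gather}
bR_\xi=bA_u-(2\tau+a)A,\qquad bS_\xi=-aP,\label{r1}\\
AP_u+PR_\xi+2TS=2(c-q)S .\label{r2}
\end{gather}
When $a=0$, Equation \eqref{i} reduces to
\begin{equation}\label{r3}
\Psi_3=c'A+bR_{u\xi}+\ihalf\tau Z .
\end{equation}

In cases (i) and (ii) $c=2\tau-b'$ is constant, and \eqref{m} reads
$$
\Psi_3=TS_\eta+\tau R_\xi-cS_\eta+\ihalf\big(TZ+(b'-3\tau)Z\big).
$$
The real part vanishes by the $\eta$-derivative of \eqref{r2}. Comparison with
\eqref{r3} gives
\begin{equation}\label{r4}
R_{u\xi}=0,\qquad TZ=(4\tau-b')Z .
\end{equation}
Equation \eqref{n} becomes
\begin{equation}\label{r5}
\begin{aligned}
(5\tau-2b')R_u-TR_u={}&\half\big(AS_{u\eta}-SS_{\eta\eta}+R_\xi^2+S_\eta^2
+A'R_\xi+A'S_\eta\big)\\
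&+\tfrac14\big(R_\eta^2-P_u^2\big).
\end{aligned}
\end{equation}
Its coefficient of $\eta^2$ gives $R_{\eta\eta}^2+S_{\eta\eta}^2=0$. Hence
$R_\eta$, $S_\eta$ and $Z$ depend only on $u$.

{\it Case (i).} By \eqref{r1}, \eqref{r2} and \eqref{r4} the quantities
$k_1=A'=R_\xi$, $k_2=Z$ and $k_3=S_\eta$ are constants. Equation \eqref{r5}
shows that $PP''+k_2P'$ is constant, so $P''=0$. A null rotation removes the
constant terms of $A$ and $P$. Equations \eqref{r2} and \eqref{r5} then give
the third family, with $\Psi_3=0$:
\begin{equation}\tag{F3}
\begin{gathered}
A=k_1u,\qquad B=b,\qquad P=pu,\\
C=k_1\xi+(p+k_2)\eta+R_0(u)+i\big(k_3\eta+S_0(u)\big),\\
2bS_0'=-(2k_1+k_3)pu,\qquad
-bR_0''=k_1^2+\half k_3(k_1+k_3)+\tfrac14k_2(k_2+2p),\\
\Psi_4=\tfrac14\big((k_1+2k_3+ik_2)^2-k_1^2\big).
\end{gathered}
\end{equation}

{\it Case (ii).} Here $R_{u\xi}=(1-\tau/b')A''$, so $A''=0$. Since $A(0)=0$ a
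null rotation makes $A=0$. Then $R_\xi=0$ and $\Pi=2bS\neq0$, and \eqref{r2} is
$TS=(3\tau-b')S$. If the leading coefficient of $S$ in $\eta$ is that of
$\eta^{e_1}$ and has degree $j_1$ in $u$, this gives $(j_1+1)b'=(3-e_1)\tau$.
Since $e_1\leq1$ and $b'>\tau$, the ratio $b'/\tau$ is $3$, $3/2$ or $2$, the
last with $e_1=1$ and $j_1=0$.

On the other hand $\Psi_3=\ihalf\tau Z$ is an affine function of $u$, and by
\eqref{j} $\Psi_4$ is independent of $v$ and $\xi$ and has degree at most one
in $\eta$. So \eqref{count} allows for $b'/\tau$ only the values $4$, $2$ if
$w=1$ and $5/2$, $5/3$, $5/4$, $2$, $4/3$ if $w=2$.

Therefore $b'=2\tau$, $c=0$, and $S_\eta=\ell$ is a non-zero constant. A
translation and a null rotation with imaginary parameter bring $P$ to the form
$2\tau\eta+pu^2$. The equation $TS=\tau S$ then determines $S$, and \eqref{r4}
gives $R=ku\eta+R_0(u)$ with $k$ constant. Equation \eqref{r5} is
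$$
\tau R_0'-2\tau uR_0''=\half\ell^2+\tfrac14(k^2+2pk-4p^2)u^2 .
$$
Since $R_0$ is at most quadratic, $k^2+2pk-4p^2=0$ and $R_0'=\ell^2/2\tau$. If
$p=0$ one finds $\Psi_3=\Psi_4=0$. The fourth family is thus
\begin{equation}\tag{F4}
\begin{gathered}
A=0,\qquad B=2\tau u,\qquad P=2\tau\eta+pu^2,\\
C=r+\frac{\ell^2}{2\tau}u+ku\eta+i\ell\Big(\eta-\frac{p}{6\tau}u^2\Big),
\qquad k=(-1\pm\sqrt5)p,\\
\Lambda=-6\tau^2,\qquad \Psi_3=\ihalf\tau(k-2p)u ,
\end{gathered}
\end{equation}
with real constants $\tau$, $p$, $\ell$, $r$ and $\tau p\ell\neq0$.

{\it Case (iii).} Let first $a=0$. By \eqref{count2} we have $w=2$, so
\eqref{r3} gives $u^2A''=2A$. Then $A$ is a multiple of $b$ and a null rotation
makes it vanish. Equation \eqref{r2} becomes $TS=-uS$. In the notation of
case (ii) this requires $j_1+e_1=-1$. So $S=0$ and $\Pi=0$, which is excluded.

Let now $a=u$, so that $c=-u$. By \eqref{count2}, $\Psi_3$ is constant.
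Equations \eqref{r1} show that $u$ divides $A$ and $P$. After a translation
$A=2u(\xi+ku)$ and $P=2u(\eta+pu)$, and
$$
R=-uv+2ku\xi+\hat R(u,\eta),\qquad
S=-2(\xi+ku)(\eta+pu)+\hat S(u,\eta).
$$
Equation \eqref{r2} is $T\hat S=0$. Its only polynomial solutions are
constants $\ell$, and $\Pi=2\ell u^2$. Equation \eqref{i} gives
$\Psi_3=4ku^2$, so $k=0$ and $\Psi_3=0$.

We have now $\chi=-\pi=u$, $\mu=-z-2ipu$, $\lambda=z-\ihalf Z$ and
$Z=\hat R_\eta-2pu$. Equations \eqref{m} and \eqref{n} become
$$
TZ-uZ=4pu^2,\qquad
T\hat R_u+pP=(\eta+2pu)^2-(\eta-\half Z)^2 .
$$
The first gives $Z=Z_1u+Z_2\eta$ with $p(Z_2-4)=0$. The second gives
$$
Z_2(Z_2-4)=0,\qquad Z_1Z_2=0,\qquad \hat R_{uu}=-pZ_1-\tfrac14Z_1^2 .
$$
If $Z_2=0$ then $p=0$, and the null rotation with parameter $-iZ_1/4$ removes
$Z_1$. If $Z_2=4$ then $Z_1=0$. A translation of $v$ removes the term of
$\hat R$ linear in $u$. The last family has therefore $A=2u\xi$, $B=u^2$ and
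one of the two forms
\begin{equation}\tag{F5}
\begin{aligned}
P&=2u\eta, & C&=r+i\ell-uv-2i\xi\eta, & \Psi_4&=2r,\\
P&=2u(\eta+pu), & C&=r+i\ell-uv-2iz(\eta+pu), & \Psi_4&=2(r-i\ell),
\end{aligned}
\end{equation}
with real constants $p$, $r$ and $\ell\neq0$.

The cases are exhausted. Each family was obtained by solving all of
\eqref{J1}--\eqref{n}, so each of its non-degenerate members defines an
Einstein metric with a central frame. The metric is of type III in (F4), and of
type N in the other families wherever $\Psi_4\neq0$.

\section{The metrics}

In the four families of type N we have $\Lambda=0$ and
$\kappa=\sigma=\rho=\tau=0$. Hence $\nabla D=\omega\otimes D$ with
$\omega(D)=0$, $\omega(\delta)=\chi$ and $\omega(\Delta)=A_u$. In each family
$\omega=d\log|f|$. One can take $f=A$ in (F1) and (F2), and $f=u$ in (F5). In
(F3) the element of the frame dual to $\Delta$ is closed, equal to $dt$ say,
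and $f=e^{k_1t}$. So $D/f$ is a parallel null vector.

A vacuum metric with a parallel null vector has the form of the first line of
\eqref{pp} with $H$ holomorphic in $\zeta$, and terms of $H$ which are affine
in $\zeta$ can be removed by a change of coordinates (Stephani {\it et al.}
2003, Section 24.5). The modulus $|H_{\zeta\zeta}|$ is a constant multiple of
$f^2|\Psi_4|$.

In (F1) and (F3) this modulus is constant on the wave fronts, so
$H=h(U)\zeta^2$. In (F2) and (F5) the function $(f^2|\Psi_4|)^{-1/2}$ is a
constant multiple of $1/|Az|$ and of $1/|u|$ respectively. The modulus of its
$\delta$-derivative is constant and non-zero on each wave front. The
holomorphic function $(H_{\zeta\zeta})^{-1/2}$ has therefore a derivative of
constant non-zero modulus, and so is affine in $\zeta$. This gives the
logarithmic form of $H$.

For example take (F2) with $A=p=1$, $s=m=0$ and $n=ku$. In the coordinates
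$U=u$, $\zeta=e^{iku^2/2}/\zb$ and $W=ku\log|\zeta|^2-v$ the metric is
$$
ds^2=2\,dU\,dW-2k\log|\zeta|^2\,dU^2-2\,d\zeta\,d\bar\zeta .
$$
For the appropriate sign of $k$ this is the exterior field of a steady beam of
light (Bonnor 1969).

Consider now (F4). We can multiply the bracket by a constant, which rescales
the metric. We can also multiply the momenta by a constant and the bracket by
its inverse, which leaves the frame unchanged. Together with a boost this
allows us to set $\tau=\ell=1$ and $p=6$, so that $k^2+12k=144$. Where $u>0$ we
introduce coordinates $x$, $t$, $y$ by
$$
u=x^2,\qquad \eta=x^4+xe^{-t},\qquad
v=y+r\log|x|+\tfrac14x^2+\tfrac k3x^3e^{-t}+\tfrac k6x^6 .
$$
Then $R=r+\half x^2+kx^3e^{-t}+kx^6$. With $\vartheta=e^tdy-\tfrac k3x^3dt$,
inversion of the tetrad gives
$$
-2x^2ds^2=dx^2+\vartheta^2+2\,dt\,\big(d\xi+R\,dt+(e^{-t}+4x^3)\vartheta\big).
$$
Set $k_*=4-k/3$, which is positive, and $W=\xi+y+rt$. The right-hand side is
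$$
dx^2+e^{2t}dy^2+2\,dt\,dW+2k_*x^3e^t\,dy\,dt
+\big(x^2+\half k_*^2x^6+\tfrac43kx^3e^{-t}\big)dt^2 .
$$
A shift of $y$ by a multiple of $e^{-2t}$, with a compensating shift of $W$,
removes the last term. A rescaling of $x$, $y$ and $W$ makes $k_*=1$. Where
$u<0$ one sets $u=-x^2$ and reverses the signs of $v$, $\xi$ and $r$, with the
same result. This is \eqref{three}, and the proof of the theorem is complete.

The metric \eqref{three} belongs to the class of type III Kundt waves described
by Griffiths, Docherty \& Podolsk\'y (2004). That class contains arbitrary
functions; the Poisson structure selects one member of it.

\section{Discussion}

Madore concluded that the commutation relations of a radiative field are
strongly restricted by its Riemann tensor. For exact waves we have found the
complete list, and the restriction acts just as strongly on the curvature. No
expanding or twisting wave of type N or III has a central frame. This excludes
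the Robinson--Trautman waves and Hauser's solution. Also excluded are the
type N Kundt waves with $\tau\neq0$, and all type N waves in de~Sitter or
anti-de~Sitter space, those of Siklos and Kaigorodov among them. We refer to
Stephani {\it et al.} (2003) for these metrics. The waves which do occur depend
on finitely many constants. Their curvature is polynomial in the momenta, so
none of them is a pulse of finite duration in flat space.

We have not required that integration deform to a trace. Hawkins (2004) showed
that this imposes a further condition, which in our notation says that $\Pi$ is
constant. It removes (F2), (F4) and (F5). It leaves the members of (F3) with
$k_3=0$, and those of (F1) with $A$ and $P$ constant. The latter have $m=0$,
$|\lambda|^2=Pn'$ and $\Psi_4=2in\lambda$; they are plane waves whose amplitude
is linear and whose phase is quadratic in the retarded time. Under all of
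Hawkins's conditions, therefore, a wave of type N or III with a non-degenerate
Poisson structure is a plane wave.

The decisive ingredient is the Jacobi identity for two 1-forms and a function,
which holds in any calculus of the kind considered but was not used in the
asymptotic argument of Madore (1997). Our existence statement concerns the
limit: each family carries a bracket on all the forms with every identity
listed in Section~2, but we have not constructed the associative calculi. We
have also not treated degenerate Poisson structures, extra dimensions, or
fields which are of null type only asymptotically.

\section*{References}
\parindent=0cm
\parskip 4pt plus 1pt

Bonnor W.B. 1969, {\it The Gravitational Field of Light}, Commun. Math. Phys.
{\bf 13} 163.

Borowiec A., Juri\'c T., Meljanac S., Pacho\l{} A. 2016, {\it Central tetrads
and quantum spacetimes}, arXiv:1602.01292.

Boucetta M., Saassai Z. 2014, {\it On the local structure of noncommutative
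deformations}, arXiv:1401.0477.

Buri\'c M., Grammatikopoulos T., Madore J., Zoupanos G. 2006, {\it Gravity and
the Structure of Noncommutative Algebras}, JHEP {\bf 04} 054, hep-th/0603044.

Buri\'c M., Madore J., Zoupanos G. 2007, {\it WKB Approximation in
Noncommutative Gravity}, SIGMA {\bf 3} 125, arXiv:0712.4024.

Chu C.-S., Ho P.-M. 1997, {\it Poisson Algebra of Differential Forms}, Int. J.
Mod. Phys. {\bf A12} 5573, q-alg/9612031.

Fritz C., Majid S. 2016, {\it Noncommutative spherically symmetric spacetimes
at semiclassical order}, arXiv:1611.04971.

Griffiths J.B., Docherty P., Podolsk\'y J. 2004, {\it Generalised Kundt waves
and their physical interpretation}, Class. Quantum Grav. {\bf 21} 207,
gr-qc/0310083.

Hawkins E. 2004, {\it Noncommutative Rigidity}, Commun. Math. Phys. {\bf 246}
211.

--- 2007, {\it The Structure of Noncommutative Deformations}, J. Diff. Geom.
{\bf 77} 385, math/0504232.

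Madore J. 1997, {\it On Poisson Structure and Curvature}, gr-qc/9705083.

Madore J., Maceda M., Robinson D.C. 2002, {\it Fuzzy-pp Waves}, hep-th/0207225.

Madore J., Mourad J. 1998, {\it Quantum Space-Time and Classical Gravity},
J. Math. Phys. {\bf 39} 423.

Newman E., Penrose R. 1962, {\it An Approach to Gravitational Radiation by a
Method of Spin Coefficients}, J. Math. Phys. {\bf 3} 566; erratum {\bf 4} 998.

Stephani H., Kramer D., MacCallum M., Hoenselaers C., Herlt E. 2003, {\it Exact
Solutions of Einstein's Field Equations}, second edition, Cambridge University
Press.

\end{document}
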